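\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz}
\usepackage{hyperref}
\setlist{noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PlCSP}{\operatorname{Pl-\#CSP}}
\newcommand{\CSP}{\operatorname{\#CSP}}
\newcommand{\PlHolant}{\operatorname{Pl-Holant}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EQ}{\mathcal{EQ}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\Is}{\mathcal{I}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{A Short Proof of the Dichotomy for\\ Symmetric Planar Boolean \#CSP with Complex Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
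We give a short proof of the theorem of Guo and Williams that classifies planar Boolean \#CSP for all sets of symmetric complex-valued constraints. The only hardness result we assume is that counting vertex covers in planar graphs is \#P-hard. The proof considers the nonzero numbers $t$ for which a planar gadget has signature $[1,t]$ or $[1,t,1]$. If all of them are roots of unity, a comparison of absolute values shows that the constraints are all affine or all of product type. Otherwise one Vandermonde interpolation supplies every signature $[a,b]$ or every signature $[a,b,a]$, and small gadgets finish the argument. No earlier dichotomy, pinning theorem, or analysis of mixed tractable classes is needed.
\end{abstract}

\section{Introduction}

The perfect matchings of a planar graph can be counted in polynomial time, by work of Kasteleyn, Temperley, and Fisher from the 1960s~\cite{TF61,Kas67}. Valiant's holographic algorithms~\cite{Val08} carried this method to many other problems by a change of basis. For Boolean counting constraint satisfaction problems (\#CSP), these algorithms explain every case in which planarity turns a hard problem into an easy one. Cai, Lu, and Xia~\cite{CLX10} showed this for symmetric real-valued constraints, Guo and Williams~\cite{GW} for symmetric complex-valued constraints, and Cai and Fu~\cite{CF} without the assumption of symmetry. This paper gives a new proof of the second of these theorems.

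Let $\F$ be a set of complex-valued functions of Boolean variables, called \emph{signatures}. An instance of $\CSP(\F)$ applies members of $\F$ to tuples of variables and asks for the sum, over all assignments, of the product of their values. In $\PlCSP(\F)$, the incidence graph of variables and constraints is required to be planar. Three classes of signatures lead to efficient algorithms: the affine class $\mathscr{A}$, the product class $\mathscr{P}$, and the class $\widehat{\mathscr{M}}$ of Hadamard transforms of matchgate signatures.

\begin{theorem}[Guo and Williams~\cite{GW}]\label{thm:main}
For every set $\F$ of symmetric complex-valued Boolean signatures, $\PlCSP(\F)$ is computable in polynomial time if $\F\subseteq\mathscr{A}$, $\F\subseteq\mathscr{P}$, or $\F\subseteq\widehat{\mathscr{M}}$, and is \#P-hard otherwise.
\end{theorem}

\noindent
The first two classes are tractable on all graphs. So the planar problem is hard unless $\CSP(\F)$ is already tractable or the Hadamard transform of $\F$ is realized by matchgates.

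The proof in~\cite{GW} starts from Vertigan's theorem on the planar Tutte polynomial~\cite{Ver05} and deduces that counting Eulerian orientations of planar 4-regular graphs is hard. It combines this with reductions from~\cite{CGW} and with dichotomies for one binary~\cite{CK11} and one ternary~\cite{CLX10} signature to classify signatures of arity four. Three further case analyses then show that the tractable classes do not mix, that variables can be pinned, and that the dichotomy holds for a single signature.

Our proof uses none of these results. Instead of dividing into cases by the signatures in $\F$, we divide by what two kinds of small gadgets can express. Let $U$ and $V$ be the sets of $t\ne0$ for which $[1,t]$ and $[1,t,1]$, respectively, are realized by planar gadgets.
\begin{enumerate}
\item If $U$ and $V$ contain only roots of unity, then $\F\subseteq\mathscr{A}$ or $\F\subseteq\mathscr{P}$.
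\item If $U$ contains any other number, then $\F\subseteq\mathscr{P}$ or the problem is hard.
\item If $V$ contains any other number, then $\F\subseteq\widehat{\mathscr{M}}$ or the problem is hard.
\end{enumerate}
(For the first statement we may have to adjoin $[1,-1]$ to $\F$ beforehand, which is done only when it does not change the complexity.) Each statement concerns the whole set $\F$, so mixtures need no separate treatment.

The main new step is the first. Roots of unity are the usual obstacle to interpolation over $\mathbb{C}$. We show that when the obstacle occurs throughout $U$ and $V$, the nonzero entries of each realizable symmetric signature have a common absolute value. This applies both to $f$ and to the signature with entries $f_j+f_{j+1}$, and few sequences pass such tests. The other saving is in the third statement, where the identity $\mat1111\mat100{-1}\mat1111=0$ takes the place of the arity four dichotomy. The results of~\cite{GW} on Eulerian orientations and on planar Holant problems of arity four are bypassed, not reproved.

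Several ingredients come from earlier work. The use of the Hadamard basis, the role of $[a,0,b,0,c]$ as the basic obstruction to being a matchgate, and domain pairing with an H-shaped gadget are due to Cai, Lu, and Xia~\cite{CLX10}, and all appear in~\cite{GW}. Interpolation goes back to Valiant~\cite{Val79}, and our series and parallel compositions are the stretching and thickening of~\cite{JVW90}. Descending from a signature outside $\mathscr{P}$ to a binary one is standard~\cite{CLX14}. Lemma~\ref{lem:sign} is in the spirit of the planar pairings of~\cite{GW}, and the derivative notation follows~\cite{CF}. Separating absolute values from roots of unity is a theme of~\cite{CCL13}. Recently, Xia~\cite{Xia26} organized Holant problems on general graphs by their finite groups of binary gadgets, which is close in outlook to our use of $U$ and $V$.

Section~\ref{sec:prelim} fixes notation and states the two theorems we import. Section~\ref{sec:ratios} introduces $U$ and $V$. Sections~\ref{sec:roots}, \ref{sec:unary}, and~\ref{sec:ising} treat the three cases above, and Section~\ref{sec:main} puts them together.

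\section{Preliminaries}\label{sec:prelim}

\subsection{Problems and Definitions}

A signature of arity $n\ge1$ is a function $\{0,1\}^n\to\mathbb{C}$. As usual, all values are algebraic numbers. A symmetric signature is written $[f_0,\dots,f_n]$, where the \emph{entry} $f_j$ is its value at Hamming weight $j$. We identify a binary signature with its $2\times2$ matrix, so $[a,b,c]=\mat abbc$. The \emph{pins} are $[1,0]$ and $[0,1]$. We write $\Un$ for the set of unary signatures, $\Is$ for the set of \emph{Ising signatures} $[a,b,a]$, and $\mu_4$ for $\{\pm1,\pm i\}$.

An instance of $\PlHolant(\F)$ is a plane multigraph with a signature from $\F$ at each vertex, whose inputs are the incident edges. Its value is the sum, over all Boolean assignments to the edges, of the product of the vertex values. Let $\EQ$ be the set of equalities $({=}_k)=[1,0,\dots,0,1]$ for $k\ge1$, including $({=}_1)=[1,1]$. For symmetric $\F$, the problems $\PlCSP(\F)$ and $\PlHolant(\F\cup\EQ)$ are equivalent: a variable is an equality vertex, adjacent equality vertices can be merged, and any edge can be subdivided by $=_2$.

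We call $\F$ \emph{hard} if $\PlCSP(\F')$ is \#P-hard under polynomial-time Turing reductions ($\le_T$) for some finite $\F'\subseteq\F$. In tractability statements for infinite $\F$, the signatures used are described in the input.

\subsection{Realization}

A \emph{gadget} is an instance of $\PlHolant(\F\cup\EQ)$ with dangling edges in the outer face. Summing over the internal edges gives a signature on the dangling ones. The nonzero scalar multiples of such signatures are \emph{realizable over $\F$}. Adding finitely many realizable signatures to $\F$ does not affect hardness.

We use the following planar constructions without comment.
\begin{itemize}
\item Attaching $[a,b]$ to $=_3$ gives $\diag(a,b)$. In particular, unary signatures can be multiplied entrywise.
\item Binary signatures can be transposed, multiplied as matrices, and multiplied entrywise (in parallel between two copies of $=_3$). The row sums and the diagonal of a binary signature are unary signatures, obtained by attaching $=_1$ and $=_3$ respectively.
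\item Attaching $[1,s]$ to a symmetric $f$ of arity $n\ge2$ gives the \emph{derivative}
\[\partial_sf=[f_0+sf_1,\ f_1+sf_2,\ \dots,\ f_{n-1}+sf_n].\]
Attaching pins gives the \emph{subsignatures} $[f_j,\dots,f_k]$.
\item A self-loop on $[a,0,\dots,0,b]$ of arity at least~3 removes two of the zeros.
\end{itemize}

\subsection{The Tractable Signatures}

The class $\mathscr{P}$ consists of the products of unary signatures, binary equalities, and binary disequalities $[0,1,0]$. The class $\mathscr{A}$ consists of the scalar multiples of products of functions $\ell(x)$ and $i^{\ell(x)}$, where each $\ell$ is an affine form over $\mathbb{F}_2$ whose value is read as the integer $0$ or $1$.

We need only the symmetric members of the class $\mathscr{M}$ of matchgate signatures, which are characterized as follows~\cite{CC07,CG14}. All entries at indices of one parity vanish, and the entries $z_0,\dots,z_m$ at the remaining indices have the form $z_j=\lambda\alpha^{m-j}\beta^j$, with $0^0=1$. Let $H=\frac1{\sqrt2}\mat111{-1}$. For $f$ of arity $n$, put $\widehat f=H^{\otimes n}f$, and extend this notation to sets. Since $H^2=I_2$, we have $f\in\widehat{\mathscr{M}}$ iff $\widehat f\in\mathscr{M}$.

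Four forms of symmetric signatures will arise:
\begin{enumerate}[label=(F\arabic*),leftmargin=4em]
\item $\lambda[1,r,\dots,r^n]$;
\item $[a,0,\dots,0,b]$, including the unary and zero signatures;
\item $[0,b,0]$;
\item $f_{j+2}=\varepsilon f_j$ for all $j$, with a fixed $\varepsilon=\pm1$.
\end{enumerate}

\begin{lemma}\label{lem:forms}
Signatures of the forms \textup{(F1)--(F3)} are in $\mathscr{P}$. A signature of any of the four forms is in $\mathscr{A}$ if the ratios of its nonzero entries lie in $\mu_4$.
\end{lemma}

\begin{proof}
Both claims are immediate for (F1)--(F3). For (F4), let $w=x_1+\dots+x_n$ and $p=x_1\oplus\dots\oplus x_n$. Then $f_w=\varepsilon^{(w-p)/2}f_p$. The function $x\mapsto f_p$ is in $\mathscr{A}$, and so is $(-1)^{(w-p)/2}=i^{x_1}\cdots i^{x_n}\,i^{3p}$.
\end{proof}

\subsection{Known Results}

\begin{theorem}[\cite{CLX14,Kas67,Val08}; see also~\cite{CLX10}]\label{thm:easy}
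If $\F\subseteq\mathscr{A}$ or $\F\subseteq\mathscr{P}$, then $\CSP(\F)$ is computable in polynomial time. If $\F\subseteq\widehat{\mathscr{M}}$, then $\PlCSP(\F)$ is computable in polynomial time.
\end{theorem}

\begin{theorem}[Vadhan~\cite{Vad01}]\label{thm:vc}
Counting the vertex covers of a planar graph is \#P-hard. Hence $\{[0,1,1]\}$ is hard.
\end{theorem}

\section{Unary and Ising Ratios}\label{sec:ratios}

From here through Section~\ref{sec:ising}, $\F$ is a finite set of symmetric signatures. Define
\[
U=\{t\ne0 : [1,t]\text{ is realizable over }\F\},\qquad
V=\{t\ne0 : [1,t,1]\text{ is realizable over }\F\}.
\]
Both sets contain $1$ and are closed under multiplication. The next lemma is our only use of interpolation.

\begin{lemma}\label{lem:interpolation}
If some $t\in U$ is not a root of unity and $\F\cup\Un$ is hard, then $\F$ is hard. The same holds with $V$ and $\Is$ in place of $U$ and $\Un$.
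\end{lemma}

\begin{proof}
Only finitely many additional signatures are involved, and we remove them one at a time. If $[a,b]$ occurs $m$ times in an instance, then the value is a homogeneous polynomial of degree $m$ in $(a,b)$. Substituting the realizable signatures $[1,t^k]$ for $1\le k\le m+1$ gives a nonsingular Vandermonde system for its coefficients. For $[a,b,a]$, substitute $[1,t^k,1]$.
\end{proof}

The signature $[1,-1,1]$ is a pair of copies of $[1,-1]$. The two copies can be separated without losing planarity.

\begin{lemma}\label{lem:sign}
If $-1\in V$, then $\PlCSP(\F\cup\{[1,-1]\})\le_T\PlCSP(\F)$.
\end{lemma}

\begin{proof}
If some realizable $[a,b]$ has $a\ne b$, attach it to $[1,-1,1]$ to realize $[1,-1]$. So assume that every realizable unary signature has equal entries.

It suffices to treat a connected instance. Fix a variable $x_0$. If $x$ and $y$ are consecutive inputs of a constraint, then any number of copies of $[1,-1,1]=(-1)^{x+y}$ can be drawn between them, alongside their two edges. Placing copies along a chain of such pairs from a variable $x$ to $x_0$ contributes the factor $(-1)^{x+x_0}$. In this way we move every occurrence of $[1,-1]$ to $x_0$, where they cancel in pairs. If none remains, we have an instance over $\F$. If one remains, it is attached to a gadget with a signature $[a,a]$, so the value is $0$.
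\end{proof}

\section{The Root of Unity Case}\label{sec:roots}

Throughout this section we assume that
\begin{equation}\label{eq:star}
\text{every element of $U\cup V$ is a root of unity, and $-1\in V$ implies $-1\in U$.}\tag{$*$}
\end{equation}
Then $U$ and $V$ are groups. Moreover $V\subseteq\mu_4$. Indeed, for $t\in V\setminus\{\pm i\}$, the matrix square of $[1,t,1]$ shows that $2t/(1+t^2)=1/\operatorname{Re}t$ lies in $V$, so $t=\pm1$. Let $\Gamma=UV$. Since every nontrivial subgroup of $\mu_4$ contains $-1$,
\begin{equation}\label{eq:gamma}
\text{either}\quad\Gamma=U,\qquad\text{or}\quad -1\in U\ \text{ and }\ \Gamma=U\cup iU.
\end{equation}

\subsection{Flat Signatures}

\begin{definition}
A signature is \emph{flat} if the ratio of any two of its nonzero values lies in $\Gamma$.
\end{definition}

The nonzero values of a flat signature have the same absolute value. Realizable unary signatures are flat by the definition of $U$. We extend this first to binary signatures, symmetric or not, and then to symmetric signatures of any arity.

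\begin{lemma}\label{lem:flat2}
Every realizable binary signature $M=\mat abcd$ is flat.
\end{lemma}

\begin{proof}
If $a=d=0$, the row sums are $[b,c]$ and we are done. If exactly one of $a,d$ is nonzero, the diagonal is a pin. This pin extracts the row and the column through the nonzero diagonal entry. Both are flat, so $M$ is flat.

Otherwise $a/d\in U$. After multiplying by $\diag(1,a/d)$ and scaling, we may assume that $a=d=1$. If $bc=0$, the row sums of $M^k$ are $[1+kb,1+kc]$. These are flat for all $k$, so $b=c=0$.

Now let $bc\ne0$. The entrywise product of $M$ and its transpose is $[1,bc,1]$, so $(bc)^4=1$. The row sums of the fourth entrywise power of $M$ are therefore $(1+b^4)[1,c^4]$. Thus $b^4=-1$ or $c^4\in U$, and in both cases $|b|=|c|=1$. If $b=c$, then $b\in V$ and we are done. Otherwise consider the row sums $[1+b,1+c]$ of $M$. If they form a pin, we finish as in the first paragraph. If not, then $|1+b|=|1+c|$, which forces $c=\bar b=1/b$. The row sums then equal $(1+b)[1,c]$, so $b,c\in U$.
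\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[semithick,
  box/.style={draw,rectangle,minimum size=6mm},
  var/.style={draw,circle,inner sep=1pt,minimum size=6mm}]
\node[box] (f) at (0,0) {$f$};
\node[var] (x) at (-2,0) {$x$};
\node[var] (y) at (2,0) {$y$};
\node[var] (z) at (0,-1.5) {$z$};
\node[box] (m) at (-2,-1.5) {$M_k$};
\draw[line width=2pt] (f) -- node[above] {$j$} (x);
\draw[line width=2pt] (f) -- node[above] {$k-j$} (y);
\draw[line width=2pt] (f) -- node[right] {$n-k$} (z);
\draw (x) -- (m) -- (z);
\draw (x) -- (-3.2,0);
\draw (y) -- (3.2,0);
\end{tikzpicture}
\caption{Comparing $f_j$ with $f_k$. Circles are equalities, and thick lines are bundles of parallel edges.}
\label{fig:blocks}
\end{figure}

\begin{lemma}\label{lem:flat}
Every realizable symmetric signature $f=[f_0,\dots,f_n]$ is flat.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. Write $x^k$ for $k$ consecutive inputs that are all joined to one variable $x$. For $0<k<n$, the binary signature
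\[M_k(x,y)=f(x^k,y^{n-k}),\qquad M_k=\begin{bmatrix}f_0&f_{n-k}\\ f_k&f_n\end{bmatrix},\]
is realizable, hence flat. This proves the lemma unless $f_0=f_n=0$. In that case, let $f_j$ and $f_k$ be nonzero with $j<k$. The gadget in Figure~\ref{fig:blocks} realizes
\[(x,y)\longmapsto\sum_z M_k(x,z)\,f(x^j,y^{k-j},z^{n-k}).\]
Since $M_k(1,0)=f_k$ and $M_k(1,1)=0$, its row $x=1$ is $f_k[f_j,f_k]$. By Lemma~\ref{lem:flat2}, $f_k/f_j\in\Gamma$.
\end{proof}

\subsection{From Flatness to Tractability}

We now apply Lemma~\ref{lem:flat} to the derivatives $\partial_sf$ with $s\in U$. The only computation needed is that, for $|u|=1$, the number $|1+u|$ equals $2$, $\sqrt2$, or $0$ exactly when $u$ is $1$, $\pm i$, or $-1$ respectively.

\begin{lemma}\label{lem:adjacent}
Let $f$ be a realizable symmetric signature with two adjacent nonzero entries.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No entry of $f$ is zero, and the ratios $r_j=f_{j+1}/f_j$ agree up to sign.
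\item Either these ratios are all equal, or they alternate $r,-r,r,\dots$ with $r\in\mu_4$, and in the latter case $U\subseteq\mu_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ has arity at least~2 and that its nonzero entries have absolute value~$1$.

(a) Let $r\in\Gamma$ be the ratio of the given pair. By~\eqref{eq:gamma}, either some $s\in U$ has $sr=1$, or there are $s,-s\in U$ with $sr=i$. Accordingly, the nonzero entries of $\partial_sf$ all have absolute value $2$, or those of both $\partial_{s}f$ and $\partial_{-s}f$ all have absolute value $\sqrt2$. A zero entry of $f$ next to a nonzero one would give absolute value $1$, so $f$ has no zero entry. It follows that $sr_j=\pm1$ for all $j$ in the first case, and $sr_j=\pm i$ for all $j$ in the second.

(b) Suppose that $r_j=r$ and $r_{j+1}=-r$ for some $j$. For each $s\in U$, the signature $\partial_sf$ has entries of absolute values $|1+sr|$ and $|1-sr|$. These are equal or one of them is zero, so $sr\in\mu_4$. Hence $r\in\mu_4$ and $U\subseteq\mu_4$. Also $-1\in\Gamma$, so $-1\in U$ by~\eqref{eq:gamma}.

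If the ratios do not alternate, then three consecutive ones read $\rho,\rho,-\rho$ or $-\rho,\rho,\rho$. Choose $s=\pm1$ with $s\rho\ne-1$, and put $\theta=(1-s\rho)/(1+s\rho)$. Three consecutive entries of $\partial_sf$ are then a nonzero multiple of $[1,\rho,\theta\rho^2]$ or of $[-\theta,\rho,\rho^2]$. Part (a), applied to $\partial_sf$, gives $\theta=\pm1$. This is impossible because $s\rho\ne0$.
\end{proof}

\begin{theorem}\label{thm:roots}
Under assumption~\eqref{eq:star}, $\F\subseteq\mathscr{A}$ if $U\subseteq\mu_4$, and $\F\subseteq\mathscr{P}$ otherwise.
\end{theorem}

\begin{proof}
We claim that if $f\in\F$ has none of the forms (F1)--(F3), then it has the form (F4) and $U\subseteq\mu_4$. The theorem then follows from Lemmas~\ref{lem:forms} and~\ref{lem:flat}, since $U\subseteq\mu_4$ implies $\Gamma\subseteq\mu_4$.

If $f$ has two adjacent nonzero entries, the claim follows from Lemma~\ref{lem:adjacent}, with $\varepsilon=-r^2$. Otherwise $f$ has arity $n\ge3$, and $f_k\ne0$ for some $0<k<n$. Let $s\in U$. The derivative $\partial_sf$ has the adjacent nonzero entries $sf_k$ and $f_k$, so it has no zero entry. Hence $f_j\ne0$ exactly when $j\equiv k\pmod2$. The successive ratios of $\partial_sf$ are alternately $1/s$ and numbers $sf_{j+2}/f_j$ with $j\equiv k$, and both kinds occur. By Lemma~\ref{lem:adjacent}(b), there is a sign $\varepsilon_s$ such that $f_{j+2}=\varepsilon_ss^{-2}f_j$ for all $j$. Taking $s=1$ gives (F4). Comparing any other $s$ with $s=1$ gives $s^2=\pm1$.
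\end{proof}

\section{Hardness with All Unary Signatures}\label{sec:unary}

Call $[a,b,c]$ \emph{proper} if $b\ne0$, $ac\ne b^2$, and $(a,c)\ne(0,0)$.

\begin{lemma}\label{lem:proper}
If $B$ is proper, then $\{B\}\cup\Un$ is hard.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:vc}, it suffices to realize $[0,1,1]$. Multiplying $B=[a,b,c]$ on both sides by $\diag(p,q)$ rescales it to $[p^2a,pqb,q^2c]$. If $a=0$, this yields $[0,1,1]$. Otherwise we may assume that $B=[1,1,\lambda]$, where $\lambda=ac/b^2\ne1$. Then
\[B\diag(1,s)B=[1+s,\ 1+s\lambda,\ 1+s\lambda^2].\]
If $\lambda\ne-1$, take $s=-1$ to get $(1-\lambda)[0,1,1+\lambda]$, and rescale. If $\lambda=-1$, take $s=1/3$ to get a multiple of $[2,1,2]$, which falls under the previous case with $\lambda=4$.
\end{proof}

\begin{theorem}\label{thm:unary}
If $\F\not\subseteq\mathscr{P}$, then $\F\cup\Un$ is hard.
\end{theorem}

\begin{proof}
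Let $f\in\F\setminus\mathscr{P}$. It has none of the forms (F1)--(F3), and all of its subsignatures are realizable over $\F\cup\Un$. By Lemma~\ref{lem:proper}, it suffices to realize a proper signature.

Suppose that $f$ has two adjacent nonzero entries. A subsignature $[a,b,c]$ containing two such entries is either proper or a geometric progression with three nonzero terms. If none were proper, then moving outward from the given pair would show that $f$ has the form (F1).

Otherwise $f$ has arity at least~3 and a nonzero entry $y$ between two zeros. So it has a subsignature $[x,0,y,0]$ or $[0,y,0,x]$. Applying $\partial_s$ gives $[x,sy,y]$ or $[sy,y,sx]$, which is proper for all but finitely many $s$.
\end{proof}

\section{Hardness with All Ising Signatures}\label{sec:ising}

In this section we work in the Hadamard basis. Call a signature \emph{available} if it equals $\widehat f$ for some $f$ realizable over $\F\cup\Is$. Because $H$ is orthogonal, transforming every vertex of a gadget transforms its signature, and transforming every vertex of an instance preserves its value~\cite{Val08}. So planar gadgets built from available signatures have available signatures, and $\PlHolant(\mathcal{G})\le_T\PlCSP(\F\cup\Is)$ for every finite set $\mathcal{G}$ of available signatures.

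The transforms of $=_1$ and $=_3$ are multiples of $[1,0]$ and $[1,0,1,0]$. The transform of $[a,b,a]$ is $[a+b,0,a-b]$, so every diagonal matrix is available.

\begin{lemma}\label{lem:four}
If $\F\not\subseteq\widehat{\mathscr{M}}$, then $\F\cup\Is$ is hard or some $[a,0,b,0,c]$ with $ac\ne b^2$ is available.
\end{lemma}

\begin{proof}
Take $g\in\widehat\F\setminus\mathscr{M}$. Using $[1,0]$ and $[0,0,1]=[0,1]^{\otimes2}$, we obtain all subsignatures of $g$ that start at an even index. If $g_k\ne0$ for an odd $k$, then attaching $[g_{k-1},g_k]$ to $[0,0,1]$ gives the pin $[0,1]$, and we obtain all subsignatures. In either case, every subsignature that starts at an index with the same parity as some nonzero entry is available.

Suppose that $g$ has nonzero entries at indices of both parities. Then it has a subsignature $[a,0,\dots,0,b]$ of odd arity with $ab\ne0$. Self-loops reduce this to $[a,b]$, and diagonal matrices turn $[a,b]$ into any unary signature. Hence all of $\Un$ is realizable over $\F\cup\Is$. Since $[2,1,2]\in\Is$ is proper, Lemma~\ref{lem:proper} gives hardness.

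Otherwise let $z_0,\dots,z_m$ be the entries of $g$ at the parity that supports it. If $z_{j-1}z_{j+1}\ne z_j^2$ for some $0<j<m$, take the subsignature $[z_{j-1},0,z_j,0,z_{j+1}]$. If there is no such $j$, then a nonzero $z_j$ with $0<j<m$ would make the whole sequence geometric, contrary to $g\notin\mathscr{M}$. So these entries vanish, and $g\notin\mathscr{M}$ forces $m\ge2$ and $z_0z_m\ne0$. Self-loops on the subsignature $[z_0,0,\dots,0,z_m]$ now give $[z_0,0,0,0,z_m]$.
\end{proof}

We finish with domain pairing, in which a Boolean value is carried by two edges that are forced to agree.

\begin{theorem}\label{thm:ising}
If $\F\not\subseteq\widehat{\mathscr{M}}$, then $\F\cup\Is$ is hard.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:four}, we may assume that $h=[a,0,b,0,c]$ is available and that $A=\mat abbc$ is invertible. View a signature of arity four as a $4\times4$ matrix from its two left edges to its two right edges, so that chaining gadgets multiplies matrices. Each such matrix below is block diagonal, with an \emph{even block} indexed by $00,11$ and an \emph{odd block} indexed by $01,10$. Put
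\[X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad J=\begin{bmatrix}1&1\\1&1\end{bmatrix}.\]

The blocks of $h$ are $A$ and $bJ$, and both blocks of $Z\otimes I_2$ are $Z$. Since $JZJ=0$, the available signature
\[W=h\,(Z\otimes I_2)\,h\]
has odd block $0$. Its even block $N=AZA$ is symmetric and invertible.

Next, place a copy of $[1,0,1,0]$ on each of two parallel edges and join their third inputs through $\diag(1,\lambda)$. This gives $I_4+\lambda X\otimes X$. Multiplying on both sides by $\diag(p,q)\otimes I_2$ gives an available signature $K$ with even block $[p^2,\lambda pq,q^2]$. This block can be any symmetric matrix with nonzero diagonal entries.

Choose a proper $B$ such that $N^{-1}BN^{-1}$ has nonzero diagonal entries. Such a $B$ exists, even with integer entries, because it need only avoid the zeros of finitely many nonzero polynomials. Take $K$ with even block $N^{-1}BN^{-1}$. Then $WKW$ has even block $B$ and odd block $0$. In other words, it forces its left edges to carry a common value $x$ and its right edges to carry a common value $y$, and it evaluates to $B(x,y)$.

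Now consider an instance of $\PlCSP(\{B\}\cup\Un)$. It is a plane multigraph $G$ with $B$ on each edge and unary constraints on the vertices. Isolated vertices contribute known factors, so we discard them. Replace each edge of $G$ by a copy of $WKW$, with one pair of dangling edges facing each endpoint. Around each vertex $v$, join the neighboring dangling edges of cyclically consecutive copies. The result is the medial graph of $G$, which is planar. The $\deg(v)$ new edges around $v$ are forced to carry a common value, and this value plays the role of the variable $v$. For each unary constraint $[u_0,u_1]$ at $v$, insert $\diag(u_0,u_1)$ on one of these edges. We obtain a planar Holant instance over available signatures with the same value as the given instance. Lemma~\ref{lem:proper} completes the proof.
\end{proof}

\section{Main Dichotomy}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
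Theorem~\ref{thm:easy} gives the algorithms. Suppose that $\F$ is contained in none of $\mathscr{A}$, $\mathscr{P}$, and $\widehat{\mathscr{M}}$. At most three signatures witness this, so we may assume that $\F$ is finite. If $-1\in V$, add $[1,-1]$ to $\F$. By Lemma~\ref{lem:sign}, it suffices to prove hardness for the resulting set, and for this set $-1\in V$ implies $-1\in U$.

By Theorem~\ref{thm:roots}, some $t\in U\cup V$ is not a root of unity. By Theorems~\ref{thm:unary} and~\ref{thm:ising}, both $\F\cup\Un$ and $\F\cup\Is$ are hard. Whichever of $U$ and $V$ contains $t$, Lemma~\ref{lem:interpolation} shows that $\F$ is hard.
\end{proof}

\end{document}
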